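\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\wei}{\mathfrak h}
\newcommand{\dd}{\mathfrak d}
\newcommand{\zb}{z^\flat}
\newcommand{\E}{\mathcal E_\gamma}
\newcommand{\J}{\mathcal J_\gamma}
\newcommand{\It}{\tilde{\mathcal I}_\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
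\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\supp}{supp}

\title[Dafermos' principle and entropy solutions]{A weighted Dafermos principle selects entropy solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the time-integrated form of Dafermos' principle that underlies the duality scheme of Brenier and Vorotnikov. One minimizes the total entropy against the weight $e^{-\gamma t}$ and imposes no entropy inequality. For scalar conservation laws in any dimension, with any Lipschitz flux and any single strictly convex entropy, we prove that nearly minimizing weak solutions converge to Kruzhkov's solution as $\gamma\to\infty$. The same solution is recovered from the dual problem, and we give a rate. The limit is necessary: in one dimension, Kruzhkov's solution is an exact minimizer for all data only if the flux is a multiple of the entropy plus an affine function. The proof rests on an identity, valid for systems, by which global minimality yields a local second law of thermodynamics. For barotropic fluids we deduce the local energy inequality in the limit. This is unconditional for measure-valued limits in a one-dimensional invariant region, and holds under a growth condition in any dimension. Under uniform bounds we also prove strong convergence in one dimension.
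\end{abstract}
\maketitle

\textbf{MSC [2020] 35L65, 35Q31, 49N15, 76N10}

\section{Introduction}

Weak solutions of a conservation law
\begin{equation}\label{cl}
\p_t u+\di f(u)=0,\qquad u(0)=u_0,
\end{equation}
are not determined by their initial data. The usual remedy is to impose local entropy inequalities. For a scalar equation, the inequalities for all convex entropies single out Kruzhkov's solution \cite{Kr}. One strictly convex entropy is enough for a strictly convex flux in one dimension \cite{Pa,DOW}, but not in general \cite{LF}. In 1973 Dafermos \cite{Da} proposed a criterion of a different kind: the relevant solution should be the one whose \emph{total} entropy decreases fastest. The known justifications are one-dimensional and restrict the competitors, for example to wave fans or piecewise smooth solutions \cite{Da,Da2}; see also the minimality property for convex fluxes in \cite{BR}. For the multidimensional barotropic Euler system, which has infinitely many entropy solutions for some Riemann data \cite{CDK}, the criterion can reject the classical Riemann solution \cite{CK}. Related criteria are examined in \cite{CFKM,MP}, and a variational formulation based on a family of entropies is proposed in \cite{Ta}.

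Brenier \cite{Br} minimized the time integral of the total entropy and observed that this problem has a concave dual. The dual problem recovers smooth solutions for short times. For Burgers' equation it also recovers the entropy solution at the terminal time. Vorotnikov \cite{V25,V26} inserted a weight, which leads to the problem
\begin{equation}\label{prob}
\text{minimize}\quad\int_0^T e^{-\gamma t}\int\eta(u(t,x))\,dx\,dt\quad\text{over the weak solutions of \eqref{cl}}.
\end{equation}
He interpreted it as a rough version of Dafermos' principle and proved that a strong solution is optimal once $\gamma$ is large. Whether the scheme finds the physical solution after shocks have formed was left open beyond Burgers' equation \cite[Appendix B]{V26}. Exponentially weighted energies are also used to select dissipative solutions of the Euler system in \cite{BFH,FJL}. In \cite{FJL}, a solution that is at least as good as each competitor for all large $\gamma$ is shown to be unique and to be a weak solution, if it exists.

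In this paper we first minimize and then let $\gamma\to\infty$. Our main result, Theorem \ref{t:kr}, says that this procedure selects the right solution for every scalar conservation law. \emph{In any dimension, for any Lipschitz flux and any single strictly convex $\eta$, the nearly minimizing weak solutions of \eqref{prob} converge strongly to Kruzhkov's solution.} The competitors are all weak solutions with values in an arbitrarily large fixed interval. No regularity and no entropy condition is required of them. The dual problem converges to the same solution. On the other hand, Kruzhkov's solution is in general not a minimizer for any finite $\gamma$. Proposition \ref{p:rig} identifies the exceptional cases in one dimension, Burgers' equation being one of them.

The mechanism is not confined to scalar equations. Written in Godunov's entropy variables \cite{Go}, the dual problem is a degenerate elliptic regularization of \eqref{cl} with parameter $1/\gamma$. Its local entropy production is minus $\gamma$ times a sum of two defects in Fenchel's inequality, so it has a sign. The degenerate ellipticity of dual problems was noticed in \cite{KA}, and exponential weights play a similar role in De Giorgi's approach to wave equations \cite{ST}. To our knowledge, the sign of the local entropy production and its consequences are new. We do not need dual maximizers to exist or to be regular, because the identity holds for smooth almost maximizers with a controlled error.

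For systems our results are less complete. We obtain the local entropy inequality in the limit, but we do not prove that the limit is unique, and strong convergence is proved only under a priori bounds.

Section \ref{s:frame} sets up the framework. In Section \ref{s:dual} we derive the local second law (Theorem \ref{t:second}) and apply it to systems with invariant regions. Section \ref{s:gap} shows that minimizers exist and that there is no duality gap. Section \ref{s:scalar} treats scalar equations, and Section \ref{s:fluid} treats barotropic fluids. Appendix \ref{a:ci} contains a convex integration argument, and Appendix \ref{a:open} lists some open problems.

\subsection*{Notation}
Let $\Omega=\R^d/\mathbb Z^d$ and $Q=[0,T]\times\Omega$, with $d\ge1$ and $T>0$ arbitrary. We write $\D=(\p_t,\nabla)$ and $\Div$ for the space-time gradient and divergence. For $W=(u,F)\in\R^n\times\R^{n\times d}$ and an $\R^n$-valued function $z$, we set $\D z:W=\p_tz\cdot u+\nabla z:F$ and $z\cdot W=(z\cdot u,F^\top z)\in\R^{1+d}$. Integrable functions are identified with measures, and $\la\nu,\cdot\ra$ is the integral against a probability measure $\nu$. Finally,
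$$\mathcal Z:=\{z\in C^1(Q;\R^n):\ z(T,\cdot)=0\}.$$
The constants $c,C>0$ never depend on $\gamma$, except in Appendix \ref{a:ci}, where $\gamma$ is fixed.

\section{Basic framework}\label{s:frame}

We describe the relaxation of \eqref{cl} by a convex function $G$, which assigns an entropy to a state together with a possibly incorrect flux.

\begin{setting}\label{set}
We are given:
\begin{enumerate}
\item a lower semicontinuous convex function $\eta:\R^n\to[0,+\infty]$, strictly convex on $K:=\dom\eta\ne\emptyset$, with $\eta(U)/|U|\to\infty$ as $|U|\to\infty$;
\item a Borel flux $f:K\to\R^{n\times d}$, with graph map $\Gamma(U):=(U,f(U))$;
\item a lower semicontinuous convex function $G:\R^n\times\R^{n\times d}\to[0,+\infty]$ such that
$$G(U,F)\ge\eta(U),\qquad G(U,F)\ge c|F|-C,\qquad G\circ\Gamma=\eta\ \text{ on }K;$$
\item a measurable datum $u_0:\Omega\to K$ with $E_0:=\int_\Omega\eta(u_0)<\infty$.
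\end{enumerate}
\end{setting}

\begin{conv}
By (1), the Legendre transform $\eta^*$ is finite and $C^1$ on $\R^n$. We put
$$\zb:=\nabla\eta^*(z)\in K,\qquad\eta(U|z):=\eta(U)+\eta^*(z)-z\cdot U\ge0.$$
The relative entropy $\eta(U|z)$ vanishes exactly when $U=\zb$. The map $z\mapsto\zb$ inverts the ``sharp'' change of variables of \cite{V26}.
\end{conv}

\begin{assumption}\label{a:god}
There is $q^*\in C^1(\R^n;\R^d)$ with $\nabla q^*(z)=f(\zb)$. We set $\Phi:=(\eta^*,q^*)$, so that
\begin{equation}\label{chain}
\Div\Phi(z)=\D z:\Gamma(\zb)\qquad\text{for }z\in C^1(Q;\R^n).
\end{equation}
\end{assumption}

This is Godunov's way of saying that $\eta$ is an entropy. The corresponding entropy flux $q$ is given by $q(\zb)=f(\zb)^\top z-q^*(z)$.

For a vector measure $W=W^a\,dx\,dt+W^s$ on $Q$, we use the standard definition
$$G(W):=G(W^a)\,dx\,dt+G^\infty\Big(\frac{dW^s}{d|W^s|}\Big)|W^s|,$$
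where the recession function $G^\infty$ is the support function of $\dom G^*$.

\begin{definition}[Subsolutions and weak solutions]
A finite measure $W=(u,F)$ on $Q$ is a \emph{subsolution} if $G(W)$ is a finite measure and
\begin{equation}\label{weak}
\int_Q\D a:W+\int_\Omega a(0)\cdot u_0=0\qquad\text{for all }a\in\mathcal Z.
\end{equation}
A measurable function $u:Q\to K$ is a \emph{weak solution} if $\Gamma(u)$ is a subsolution.
\end{definition}

Since $\eta$ is superlinear, the component $u$ of a subsolution is an integrable function. Neither definition contains an entropy inequality, local or global.

\begin{conv}[Canonical relaxation]\label{c:can}
If $K$ is compact and $\eta,f$ are continuous on $K$, we take
\begin{equation}\label{can}
G(W):=\min\{\la\nu,\eta\ra:\ \nu\text{ a probability measure on }K,\ \la\nu,\Gamma\ra=W\},
\end{equation}
with $\min\emptyset=+\infty$. This function satisfies (3), and its domain is the compact convex hull $H$ of $\Gamma(K)$. Subsolutions are then bounded functions. A measurable choice of minimizers in \eqref{can} associates to each of them a Young measure $\nu=(\nu_{t,x})$, which is a measure-valued solution in the sense of \cite{DP85}.
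\end{conv}

\section{Duality and the second law}\label{s:dual}

For $\gamma>0$ we normalize the weight as $\wei(t):=\gamma e^{\gamma(T-t)}$ and set
$$\E(W):=\int_Q\wei\,G(W).$$
For a weak solution, $\E(\Gamma(u))$ is a constant multiple of the integral in \eqref{prob}. Let $\mathcal I_\gamma$ be the infimum of $\E$ over weak solutions, and $\It\le\mathcal I_\gamma$ the infimum over subsolutions.

We add the constraint \eqref{weak} to $\E$, with multiplier $a=e^{\gamma(T-t)}z$, $z\in\mathcal Z$. This gives the Lagrangian
\begin{equation}\label{lag}
\mathcal L(W,z)=e^{\gamma T}\int_\Omega z(0)\cdot u_0+\int_Q\wei\,\big(G(W)-Y:W\big),\qquad Y:=\Big(z-\frac{\p_tz}\gamma,\,-\frac{\nabla z}\gamma\Big).
\end{equation}
The dual problem is to maximize over $\mathcal Z$ the concave functional
\begin{equation}\label{dual}
\J(z):=e^{\gamma T}\int_\Omega z(0)\cdot u_0-\int_Q\wei\,G^*(Y).
\end{equation}
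If $\J(z)>-\infty$, the continuous function $Y$ takes all its values in the closure of $\dom G^*$. Fenchel's inequality then applies to both the regular and the singular part of $W$, and
\begin{equation}\label{gap}
g:=G(W)+G^*(Y)-Y:W\ge0,\qquad\mathcal L(W,z)-\J(z)=\int_Q\wei\,g.
\end{equation}
For a subsolution we have $\mathcal L(W,z)=\E(W)$, so $\J(z)\le\It$.

\begin{definition}
Let $\sigma>0$. A subsolution $W$ is a \emph{$\sigma$-minimizer} if $\E(W)<\It+\sigma$. A subsolution $W$ and a function $z\in\mathcal Z$ form a \emph{$\sigma$-optimal pair} if $\E(W)<\J(z)+\sigma$.
\end{definition}

Theorem \ref{t:gap} below shows that every $\sigma$-minimizer belongs to a $\sigma$-optimal pair. So does every $z$ with $\J(z)>\sup\J-\sigma$.

\begin{theorem}[Local second law]\label{t:second}
Let $(W,z)$ be a $\sigma$-optimal pair, $W=(u,F)$, and let $g$ be given by \eqref{gap}. Define
$$\dd:=\big(G(W)-\eta(u)\big)+\eta(u|z)\ge0,\qquad S:=\eta(\zb)+G^*(Y)-Y:\Gamma(\zb)\ge0.$$
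Then
\begin{equation}\label{key}
\Pi:=\D z:\big(W-\Gamma(\zb)\big)=\gamma\,(g-\dd-S),
\end{equation}
and
\begin{equation}\label{bounds}
\gamma\int_Qg\le\sigma,\qquad\gamma\int_Q(\dd+S)\le E_0+\sigma.
\end{equation}
For every nonnegative $\psi\in C^1(Q)$ with $\psi(T)=0$,
\begin{equation}\label{local}
\int_Q\D\psi\cdot\big(z\cdot W-\Phi(z)\big)+\int_\Omega\psi(0)\,\eta(u_0)\ge-\sigma\|\psi\|_\infty.
\end{equation}
Moreover, for a.e. $t$,
\begin{equation}\label{slice}
\int_\Omega\eta(u|z)\,dx\le\int_\Omega\eta(u)\,dx+\sigma.
\end{equation}
\end{theorem}

\begin{proof}
Since $\eta(\zb)=G(\Gamma(\zb))$, Fenchel's inequality gives $S\ge0$. The term $G^*(Y)$ cancels in $g-S$. Using $\eta^*(z)=z\cdot\zb-\eta(\zb)$, we find
$$g-S=G(W)-\eta(\zb)-z\cdot(u-\zb)+\gamma^{-1}\Pi=\dd+\gamma^{-1}\Pi,$$
which is \eqref{key}. The first bound in \eqref{bounds} follows from \eqref{gap} and $\wei\ge\gamma$.

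Let $\psi\in C^1(Q)$ be arbitrary. We use $a=\psi z$ in \eqref{weak} and subtract \eqref{chain} integrated against $\psi$. This gives
\begin{equation}\label{ident}
\int_Q\D\psi\cdot\big(z\cdot W-\Phi(z)\big)+\int_\Omega\psi(0)\big(z(0)\cdot u_0-\eta^*(z(0))\big)+\eta^*(0)\int_\Omega\psi(T)=-\int_Q\psi\,\Pi.
\end{equation}
Here $z(0)\cdot u_0-\eta^*(z(0))\le\eta(u_0)$ and $\eta^*(0)=-\min\eta\le0$. The choice $\psi=1$ yields the second bound in \eqref{bounds}. Since $\Pi\le\gamma g$, we also obtain \eqref{local}.

Finally, take $\psi=\psi(t)$ nondecreasing with $\psi(0)=0$ and $\psi(T)=1$. Then \eqref{ident} gives $\int_Q\psi'\,(\eta(u)-\eta(u|z))\ge-\sigma$. As $\psi'$ is an arbitrary continuous probability density, \eqref{slice} follows.
\end{proof}

\begin{remark}
The formal Euler--Lagrange equation of \eqref{dual} is $\Div\nabla G^*(Y)=0$. It is a degenerate elliptic regularization of Godunov's form $\Div\Gamma(\zb)=0$ of \eqref{cl}, and \eqref{bounds} is its energy estimate. The sharp variable that \cite{V26} reconstructs from the multiplier $a$ is $a/\int_t^T\wei=z/(1-e^{-\gamma(T-t)})$. For $t<T$ it is asymptotic to $z$.
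\end{remark}

The entropy density in \eqref{local} equals $G(W)-\dd$, so it differs from the true one by $O(1/\gamma)$. The flux can be handled in the same way when $K$ is an invariant region.

\begin{corollary}[Invariant regions]\label{c:inv}
Let $K$ be compact, let $\eta$, $f$ and $q:K\to\R^d$ be continuous on $K$, and let $G$ be canonical. Suppose that for some $s>0$, each Riemann problem in a coordinate direction with data in $K$ has a self-similar $K$-valued weak solution that has wave speeds in $(-s,s)$ and satisfies the entropy inequality for $(\eta,q)$. Then Assumption \ref{a:god} holds. The Young measure of any $\sigma$-minimizer satisfies
\begin{equation}\label{mv}
\int_Q\big(\la\nu,\eta\ra\p_t\psi+\la\nu,q\ra\cdot\nabla\psi\big)+\int_\Omega\psi(0)\eta(u_0)\ge-C\,\frac{E_0+\sigma}\gamma\|\D\psi\|_\infty-\sigma\|\psi\|_\infty
\end{equation}
for all $\psi$ as in \eqref{local}. Hence every weak-$*$ limit as $\gamma\to\infty$, $\sigma\to0$ is a measure-valued solution that satisfies the local entropy inequality.
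\end{corollary}

\begin{proof}
Average the solution with data $U,V$ in the direction $x_j$ over $|x_j|<s$ at time $1$. By Jensen's inequality,
$$\eta\Big(\frac{U+V}2+\frac{f_j(U)-f_j(V)}{2s}\Big)\le\frac{\eta(U)+\eta(V)}2+\frac{q_j(U)-q_j(V)}{2s}.$$
Set $q^*(z):=f(\zb)^\top z-q(\zb)$ and $q(U|z):=q(U)+q^*(z)-f(U)^\top z$. Bounding the left-hand side from below by Fenchel's inequality, we get
$$0\le s\,\eta(U|z)+s\,\eta(V|z)+q_j(U|z)-q_j(V|z).$$
Taking either of the two states equal to $\zb$ gives
\begin{equation}\label{speed}
|q_j(U|z)|\le s\,\eta(U|z),\qquad U\in K,\ z\in\R^n.
\end{equation}
For $U=y^\flat$ this reads
$$|q_j^*(z)-q_j^*(y)-(z-y)\cdot f_j(y^\flat)|\le s\big(\eta^*(z)-\eta^*(y)-(z-y)\cdot y^\flat\big)=o(|z-y|),$$
which proves Assumption \ref{a:god}.

Now complete the $\sigma$-minimizer to a $\sigma$-optimal pair. We have $\dd=\la\nu,\eta(\cdot|z)\ra$ and
$$\la\nu,(\eta,q)\ra-\big(z\cdot W-\Phi(z)\big)=\big\la\nu,\big(\eta(\cdot|z),q(\cdot|z)\big)\big\ra.$$
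By \eqref{speed}, this vector is bounded by $C\dd$. So \eqref{mv} follows from \eqref{bounds} and \eqref{local}.
\end{proof}

\section{Existence and absence of gaps}\label{s:gap}

The first theorem is a variant of \cite[Theorem 4.1]{V26}. Here the subsolutions are measures and the multipliers are smooth, as Theorem \ref{t:second} requires.

\begin{theorem}[No duality gap]\label{t:gap}
In Setting \ref{set} and under Assumption \ref{a:god}, the infimum $\It$ is attained, and $\It=\sup_{\mathcal Z}\J\le e^{\gamma T}E_0$.
\end{theorem}

\begin{proof}
By Fenchel's inequality at $\Gamma(\zb)$ and \eqref{chain}, $G^*(Y)\ge\eta^*(z)-\gamma^{-1}\Div\Phi(z)$. Therefore
$$\int_Q\wei\,G^*(Y)\ge e^{\gamma T}\int_\Omega\eta^*(z(0))-\eta^*(0),$$
and $\lambda:=\sup\J\le e^{\gamma T}E_0$.

Next, $\inf_W\mathcal L(W,z)=\J(z)$, where $W$ runs over all finite measures. The inequality $\ge$ is contained in \eqref{gap}. For the converse, write $G^*(Y)=\sup_k(Y:W_k-G(W_k))$ with a countable family of constants $W_k$, take for $W$ simple functions with these values, and use monotone convergence.

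The functional $\E$ is convex and sequentially weak-$*$ lower semicontinuous \cite[Theorem 2.34]{AFP}. It controls the total variation, so its sublevel sets are weak-$*$ compact. The functional $\ell_z(W):=\mathcal L(W,z)-\E(W)$ is linear in $z$, and affine and weak-$*$ continuous in $W$.

Suppose that no subsolution has $\E\le\lambda$. By compactness, there are $z_1,\dots,z_N$ such that $\ell_{z_1},\dots,\ell_{z_N}$ have no common zero in $\{\E\le\lambda\}$. The function
$$\phi(y):=\min\{\E(W):\ \ell_{z_i}(W)=y_i,\ 1\le i\le N\}$$
is proper, convex and lower semicontinuous on $\R^N$, and $\phi(0)>\lambda$. It therefore has an affine minorant $\lambda'-\mu\cdot y$ with $\lambda'>\lambda$. For $z=\sum\mu_iz_i$ this gives $\mathcal L(\cdot,z)\ge\lambda'$. Hence $\J(z)>\lambda$, a contradiction.
\end{proof}

For scalar equations there is also no gap between weak solutions and subsolutions.

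\begin{setting}[Scalar case]\label{scalar}
Let $n=1$, let $K$ be a nondegenerate compact interval, let $f:K\to\R^d$ be Lipschitz, and let $\eta\in C^1(K)$ be nonnegative and strictly convex. We use the canonical relaxation. Assumption \ref{a:god} holds with $q^*(z)=\int_0^zf(s^\flat)\,ds$.
\end{setting}

\begin{theorem}[No relaxation gap]\label{t:ci}
In Setting \ref{scalar}, suppose that $u_0$ takes values in a compact subset of the interior of $K$. Then $\mathcal I_\gamma=\It$.
\end{theorem}

The proof is in Appendix \ref{a:ci}.

\section{Scalar conservation laws: selection of Kruzhkov's solution}\label{s:scalar}

We work in Setting \ref{scalar}. Put
$$\mathbf Q(a,b):=\sgn(a-b)\big(\Gamma(a)-\Gamma(b)\big).$$
This function is symmetric and Lipschitz on $K\times K$, and its first component is $|a-b|$. By \cite{Kr}, there is a unique $K$-valued weak solution $\bar u\in C([0,\infty);L^1(\Omega))$ with $\bar u(0)=u_0$ such that $\Div\mathbf Q(\bar u,k)\le0$ in $(0,\infty)\times\Omega$ for all $k\in K$. Its modulus of continuity
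$$\mu(\ell):=\sup\big\{\|\bar u(t+s,\cdot+\xi)-\bar u(t,\cdot)\|_{L^1(\Omega)}:\ 0\le t\le T,\ 0\le s\le\ell,\ |\xi|\le\ell\big\}$$
tends to zero with $\ell$. If $u_0\in BV(\Omega)$, then $\mu(\ell)\le C\ell$.

\begin{theorem}[Selection]\label{t:kr}
Let $u_0:\Omega\to K$ be measurable, and let $\sigma_\gamma\to0$ as $\gamma\to\infty$.
\begin{enumerate}
\item If $W_\gamma=(u_\gamma,F_\gamma)$ are $\sigma_\gamma$-minimizers, then $W_\gamma\to\Gamma(\bar u)$ in $L^1(Q)$. Moreover, $u_\gamma(t)\rightharpoonup\bar u(t)$ for every $t\in[0,T]$, including $t=T$.
\item If $z_\gamma\in\mathcal Z$ and $\J(z_\gamma)>\sup\J-\sigma_\gamma$, then $z_\gamma^\flat\to\bar u$ in $L^1(Q)$.
\item Suppose that $u_0$ takes values in a compact subset of the interior of $K$. If $u_\gamma$ are weak solutions with $\int_Q\wei\,\eta(u_\gamma)<\mathcal I_\gamma+\sigma_\gamma$, then $u_\gamma\to\bar u$ in $L^1(Q)$.
\end{enumerate}
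If $\eta$ is uniformly convex, $u_0\in BV(\Omega)$ and $\sigma_\gamma\le1/\gamma$, then all these $L^1(Q)$ errors are $O(\gamma^{-1/4})$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:ci}, (3) is a special case of (1). By Theorem \ref{t:gap}, it suffices for (1) and (2) to consider $\sigma_\gamma$-optimal pairs. We write $(W,z)$ and $\sigma$ without the index.

\emph{Step 1. The primal and dual states are close.} Since $\eta(\cdot|z)$ is nonnegative and vanishes at $\zb$,
$$\eta(U|z)\ge\eta(U)+\eta(\zb)-2\eta\Big(\frac{U+\zb}2\Big).$$
By strict convexity and compactness, for each $\beta>0$ there is $C_\beta$ such that $|U-\zb|\le\beta+C_\beta\,\eta(U|z)$ for all $U\in K$ and $z\in\R$. We have $|W-\Gamma(\zb)|\le C\la\nu,|\cdot-\zb|\ra$ and $\la\nu,\eta(\cdot|z)\ra=\dd$. So \eqref{bounds} gives
$$\delta_\gamma:=\|W-\Gamma(\zb)\|_{L^1(Q)}\to0.$$
If $\eta$ is uniformly convex, then $|U-\zb|^2\le C\eta(U|z)$ and $\delta_\gamma\le C\gamma^{-1/2}$.

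\emph{Step 2. All entropy inequalities hold approximately.} The inequality $\Pi\le\gamma g$ holds pointwise, so it can be multiplied by any nonnegative function of $z$. The map $s\mapsto s^\flat$ is nondecreasing and uniformly continuous; let $\omega$ be its modulus of continuity. Fix $k\in K$ and $\tau>0$. Choose a smooth probability density $\theta\le1/\tau$ supported in $\{|s-\eta'(k)|\le\tau\}$. On its support, $|s^\flat-k|\le\omega(\tau)$. Define
$$\varphi(r):=\int\sgn(r-s)\,\theta(s)\,ds,\qquad\Psi(r):=\int\sgn(r-s)\,\Gamma(s^\flat)\,\theta(s)\,ds.$$
Then $|\varphi|\le1$, $0\le\varphi'\le2/\tau$ and $\Psi'(r)=\varphi'(r)\Gamma(r^\flat)$.

Let $\psi\in C^1(Q)$ be nonnegative with $\psi(T)=0$. Using $a=\psi\varphi(z)$ in \eqref{weak}, we obtain as in \eqref{ident}
$$\int_Q\D\psi\cdot\big(\varphi(z)W-\Psi(z)\big)+\int_\Omega\psi(0)\big(\varphi(z(0))u_0-\Psi_0(z(0))\big)=-\int_Q\psi\,\varphi'(z)\,\Pi\ge-\frac{2\gamma}\tau\int_Q\psi g,$$
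where $\Psi_0$ is the first component of $\Psi$. The monotonicity of $s\mapsto s^\flat$ gives
$$\varphi(z)W-\Psi(z)=\varphi(z)\big(W-\Gamma(\zb)\big)+\int\mathbf Q(\zb,s^\flat)\,\theta(s)\,ds.$$
Also, $\varphi(r)u_0-\Psi_0(r)\le|u_0-k|+\omega(\tau)$ for every $r$. Hence
\begin{multline}\label{approx}
\int_Q\D\psi\cdot\mathbf Q(\zb,k)+\int_\Omega\psi(0)\big(|u_0-k|+\omega(\tau)\big)\\
\ge-\int_Q|\D\psi|\big(|W-\Gamma(\zb)|+C\omega(\tau)\big)-\frac{2\gamma}\tau\int_Q\psi g.
\end{multline}
The right-hand side does not depend on $k$.

\emph{Step 3. Doubling of variables.} We follow Kruzhkov and Kuznetsov \cite{Kr,Ku}. For $0<\ell<1/2$, let $\varrho$ be a smooth probability density compactly supported in $\{0<t<\ell,\ |x|<\ell\}$, with $\int|\D\varrho|\le C/\ell$. For $y=(t,x)\in Q$ and $y'\in(0,\infty)\times\Omega$, set
$$\psi(y,y'):=(T-t)\,\varrho(y'-y),\qquad\text{so that}\qquad\D_y\psi+\D_{y'}\psi=(-\varrho(y'-y),0).$$
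Apply \eqref{approx} in the variable $y$ with $k=\bar u(y')$, and integrate in $y'$. Then add the inequality
$$\int\D_{y'}\psi\cdot\mathbf Q(\bar u(y'),\zb(y))\,dy'\ge0,$$
integrated over $y\in Q$. With \eqref{bounds}, this yields
\begin{multline*}
\iint\varrho(y'-y)\,|\zb(y)-\bar u(y')|\,dy'\,dy\\
\le T\iint\varrho\big(y'-(0,x)\big)\,|u_0(x)-\bar u(y')|\,dy'\,dx+C\,\frac{\delta_\gamma+\omega(\tau)}\ell+C\,\frac\sigma\tau.
\end{multline*}
Choosing $\tau=\sqrt\sigma$, we conclude that
\begin{equation}\label{rate}
\|\zb-\bar u\|_{L^1(Q)}\le C\Big(\mu(\ell)+\frac{\delta_\gamma+\omega(\sqrt\sigma)}\ell+\sqrt\sigma\Big).
\end{equation}
Let $\gamma\to\infty$ and then $\ell\to0$. This gives $\zb\to\bar u$, and Step 1 gives $W\to\Gamma(\bar u)$. Under the additional hypotheses, $\omega(\tau)\le C\tau$, and $\ell=\gamma^{-1/4}$ gives the stated rate.

Finally, for $\phi\in C^1(\Omega)$ and the weakly continuous representative of $u$,
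$$\int_\Omega\big(u(t)-\bar u(t)\big)\phi=\int_0^t\int_\Omega\big(F-f(\bar u)\big)\cdot\nabla\phi\longrightarrow0$$
uniformly in $t\in[0,T]$.
\end{proof}

The next result shows that the limit $\gamma\to\infty$ cannot be avoided.

\begin{proposition}[Exact optimality is exceptional]\label{p:rig}
Let $d=1$, $f,\eta\in C^3(K)$ and $\eta''>0$. Fix $\gamma,T>0$. Then $\Gamma(\bar u)$ minimizes $\E$ among subsolutions for every datum if and only if $f''/\eta''$ is constant on $K$. If it is not constant, there is a datum such that, for every $\gamma$, some weak solution has strictly smaller weighted entropy than $\bar u$.
\end{proposition}

\begin{proof}
A subsolution can be written as $W=(\p_x\phi,-\p_t\phi)$, where $\phi$ is Lipschitz on $[0,T]\times\R$ and $\phi(0)$ is a fixed primitive of $u_0$.

Suppose that $f-\beta\eta$ is affine. If $\beta=0$, the equation is linear and there is only one subsolution. Otherwise we may assume $\beta>0$ after reflecting $x$. We argue as for Burgers' equation in \cite[Section 6]{V26}. Since $f$ is convex, $\p_t\phi+f(\p_x\phi)\le0$ a.e., and so $\phi$ lies below the viscosity solution, which is the potential of $\Gamma(\bar u)$. On $H$, the function $\beta G(u,F)$ equals $F$ plus an affine function of $u$. Integrating by parts in time, we find
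$$\beta\,\E(W)=\mathrm{const}-\wei(T)\int_0^1\phi(T,x)\,dx-\gamma\int_0^T\!\!\int_0^1\wei\,\phi\,dx\,dt.$$
Hence $\Gamma(\bar u)$ is a minimizer.

Now suppose that $f''/\eta''$ is not constant. There is an open interval $I\subset K$ on which $f''\ne0$ and $\eta''/f''$ is strictly monotone. Let $u_0$ take two distinct values $u_\pm\in I$ on the two halves of the circle. One of its two jumps travels for a short time as a shock between $u_-$ and $u_+$. The point $P:=\frac12(\Gamma(u_-)+\Gamma(u_+))$ lies strictly between the graph of $f$ and the chord over $I$. It is therefore in the interior of $H$, where $G$ is continuous.

Near a point $(t_0,x_0)$ of this shock with $0<t_0<T$, the potential of $\Gamma(\bar u)$ has the form $\phi_P+\epsilon|l|$. Here $\phi_P$ is an affine potential of $P$, $\epsilon=\pm1$, and $l$ is an affine function vanishing on the shock. Replace $|l|$ by $\max\{|l|,\delta-\tau|t-t_0|\}$. This changes the subsolution only in the rhombus $\{|l|+\tau|t-t_0|<\delta\}$, which the shock bisects, and the new values there are $P\pm(0,\tau)$. If $\Gamma(\bar u)$ were a minimizer, letting $\delta\to0$ and then $\tau\to0$ would give
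$$G(P)\ge\tfrac12\big(\eta(u_-)+\eta(u_+)\big).$$
Let $L$ be an affine function supporting $G$ at $P$. Then $k:=\eta-L\circ\Gamma$ is nonnegative on $K$, and $k(u_-)+k(u_+)\le0$. Thus $u_-$ and $u_+$ are double zeros of $k$. By Rolle's theorem, $k''=\eta''-\mathrm{const}\cdot f''$ has two distinct zeros in $I$. This contradicts the choice of $I$. The last assertion follows from Theorem \ref{t:ci}.
\end{proof}

\section{Applications to compressible fluids}\label{s:fluid}

Consider the barotropic Euler system
\begin{equation}\label{euler}
\p_t\rho+\di m=0,\qquad\p_tm+\di\frac{m\otimes m}\rho+\nabla p(\rho)=0,\qquad p(\rho)=\rho^\alpha,\quad\alpha>1.
\end{equation}
Here $u=(\rho,m)$, the velocity is $v=m/\rho$, and
$$\eta(u)=\frac{|m|^2}{2\rho}+\frac{\rho^\alpha}{\alpha-1},\qquad q(u)=\big(\eta(u)+p(\rho)\big)v.$$
At the vacuum $u=0$, the functions $\eta$, $f$ and $q$ vanish.

\subsection{Bounded data in one dimension}

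For $d=1$ and $M>0$, the set
$$K_M:=\Big\{\rho>0,\ |v|+\frac{2\sqrt\alpha}{\alpha-1}\rho^{(\alpha-1)/2}\le M\Big\}\cup\{0\}$$
is compact and convex. It is classical that Riemann problems with data in $K_M$ have entropy solutions in $K_M$ with bounded speeds, see \cite{Da2,DP83}. Restricting $\eta$ to $K_M$, we obtain the following from Corollary \ref{c:inv}.

\begin{corollary}
Let $d=1$, let $\rho_0\ge0$ and $v_0$ be bounded, and choose $M$ so that $u_0$ takes values in $K_M$. Then the measure-valued solutions supported in $K_M$ that minimize the weighted energy satisfy the local energy inequality \eqref{mv} with an error $O(1/\gamma)$. All their weak-$*$ limits as $\gamma\to\infty$ satisfy it exactly.
\end{corollary}

\subsection{Finite energy data in any dimension}

From now on $K=\{\rho>0\}\cup\{0\}$. For $z=(\zeta,w)\in\R\times\R^d$, put $h=\zeta+|w|^2/2$ and define $\bar\rho\ge0$ by $\frac\alpha{\alpha-1}\bar\rho^{\,\alpha-1}=\max\{h,0\}$. A direct computation gives
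$$\zb=(\bar\rho,\bar\rho w),\qquad\eta^*(z)=p(\bar\rho).$$
Assumption \ref{a:god} holds with $q^*(z)=p(\bar\rho)w$.

Let $\kappa:=\min\{\frac12,\frac1{d(\alpha-1)}\}$. We use the relaxation by a Reynolds stress, as in \cite{BFH,FJL}. We set
\begin{equation}\label{rey}
G(u,F):=\eta(u)+\kappa\tr R
\end{equation}
if the mass flux is $m$ and the momentum flux is $\mathsf M=\frac{m\otimes m}\rho+p(\rho)I+R$ with a symmetric matrix $R\ge0$. Otherwise $G=+\infty$. The domain of $G$ is closed and convex, and on it
$$G=\kappa\tr\mathsf M+\Big(\frac12-\kappa\Big)\frac{|m|^2}\rho+\Big(\frac1{\alpha-1}-\kappa d\Big)\rho^\alpha.$$
So $G$ fits into Setting \ref{set}. A subsolution solves \eqref{euler} with the extra term $\di R$ in the momentum equation, where $R$ is a positive semidefinite matrix measure.

\begin{theorem}[Local energy inequality]\label{t:euler}
Let $d\ge1$, $E_0<\infty$ and $\sigma\le1$, and let $(\rho,m,R)$ be a $\sigma$-minimizer for \eqref{rey}. Then
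$$\int_Q\tr R\le\frac{E_0+1}{\kappa\gamma}.$$
Let $A:=\operatorname{ess\,sup}_Q\big(|v|+\rho^{(\alpha-1)/2}+\rho^{-1/2}\big)$. If $A^2\le\gamma$, then for all $\psi$ as in \eqref{local},
$$\int_Q\big(\eta(u)\p_t\psi+q(u)\cdot\nabla\psi\big)+\int_\Omega\psi(0)\eta(u_0)\ge-C\Big(\frac{A^2}\gamma\Big)^{\frac2{d+2}}\|\D\psi\|_\infty-\sigma\|\psi\|_\infty,$$
where $C$ depends only on $d$, $\alpha$ and $E_0$. In particular, the error tends to zero if $\sigma\to0$ and $A=o(\sqrt\gamma)$.
\end{theorem}

\begin{proof}
Complete the subsolution to a $\sigma$-optimal pair. Then $\dd=\kappa\tr R+\eta(u|z)$, and the first claim follows from \eqref{bounds}. We have
$$\eta(u|z)=\tfrac12\rho|v-w|^2+b,\qquad b:=\frac{\rho^\alpha}{\alpha-1}+\bar\rho^{\,\alpha}-h\rho\ \ge\ \frac{\rho^\alpha-\bar\rho^{\,\alpha}-\alpha\bar\rho^{\,\alpha-1}(\rho-\bar\rho)}{\alpha-1}.$$
For $\rho=1$, the last expression is at least $c(\bar\rho-1)^2$ if $\frac12\le\bar\rho\le2$, and at least $c(1+\bar\rho^{\,\alpha})$ otherwise. By homogeneity,
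$$|p(\rho)-p(\bar\rho)|\le C\big(b+\sqrt{\rho^\alpha b}\big).$$
A direct computation also gives
$$(\eta,q)(u)-\big(z\cdot W-\Phi(z)\big)=\Big(\eta(u|z),\ \ \eta(u|z)\,v+\big(p(\rho)-p(\bar\rho)\big)(v-w)-Rw\Big).$$
Since $A\ge1$, the right-hand side is bounded by $C(A+\|w\|_\infty)\dd$. In view of \eqref{bounds} and \eqref{local}, it remains to show that
\begin{equation}\label{wsup}
\|w\|_\infty\le C\gamma\,(A^2/\gamma)^{\frac2{d+2}}.
\end{equation}

Mass is conserved, so $\int_\Omega\eta(u)\,dx\le CA^2$ for a.e. $t$. Then \eqref{slice} gives $\int_\Omega\rho|w|^2dx\le CA^2$. Since $\rho\ge A^{-2}$ and $w$ is continuous,
$$\|w(t)\|_{L^2(\Omega)}^2\le CA^4\qquad\text{for every }t.$$
Next, $R$ may be an arbitrary positive semidefinite matrix in the definition of $G^*$. So the finiteness of $\J(z)$ forces $e\cdot(e\cdot\nabla)w\ge-\kappa\gamma$ on $Q$ for every unit vector $e$.

Let $N=|w(t,x)|>0$ and $\ell=\min\{\frac12,\frac N{4\kappa\gamma}\}$. If $e\cdot w(t,x)\ge N/2$ and $0<s<\ell$, then $e\cdot w(t,x+se)\ge N/4$. Thus $|w(t,\cdot)|\ge N/4$ on a cone of volume $c\ell^d$, and $N^2\ell^d\le CA^4$. It follows that $N\le CA^2+C(A^4\gamma^d)^{1/(d+2)}$, which is \eqref{wsup}.
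\end{proof}

\subsection{Strong convergence in one dimension}

For compactness we allow a defect in both fluxes, at a cost proportional to its size. A defect in the mass flux is also allowed for the subsolutions of \cite{V26}. Let $d=1$, fix $0<\Lambda<\kappa$, and set
\begin{equation}\label{pen}
G(u,F):=\eta(u)+\Lambda|F-f(u)|=\max_{|B|\le\Lambda}\big(\eta(u)+B\cdot f(u)-B\cdot F\big)
\end{equation}
for $u\in K$, and $G=+\infty$ otherwise. Each function under the maximum, extended by $+\infty$, is convex and lower semicontinuous. So this $G$ also fits into Setting \ref{set}.

We use the following compactness theorem, valid for all $\alpha>1$ \cite{DP83,LPT,LPS}. Suppose that $0\le\rho_k\le C$ and $|m_k|\le C\rho_k$, and that $\Div(\tilde\eta,\tilde q)(\rho_k,m_k)$ is precompact in $H^{-1}_{\mathrm{loc}}$ for every weak entropy pair $(\tilde\eta,\tilde q)$ generated by a smooth function. Then a subsequence of $(\rho_k,m_k)$ converges a.e. These entropy pairs are smooth on $\{\rho>0\}$.

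\begin{theorem}[Strong convergence]\label{t:strong}
Let $W_\gamma=(u_\gamma,F_\gamma)$ be minimizers for \eqref{pen} along a sequence $\gamma\to\infty$. Assume that the $u_\gamma$ take values in a fixed compact set $K_0\subset\{\rho>0\}$. Then a subsequence of $u_\gamma$ converges a.e. to a weak solution of \eqref{euler} with datum $u_0$ that satisfies the local energy inequality.
\end{theorem}

\begin{proof}
Choose $z$ so that $(W,z)$ is $\gamma^{-1}$-optimal, and write $Y=(Y_0,Y_1)$. The finiteness of $\J(z)$ forces $|Y_1|\le\Lambda$, that is, $|\p_xz|\le\Lambda\gamma$. Note also that $\Lambda|F-f(u)|\le\dd$.

\emph{Step 1. The multiplier is bounded.} Let $\delta>0$ be smaller than the distance from $K_0$ to $\{\rho=0\}$. We bound $G^*(Y)$ from below by testing with $\Gamma(u+\delta Y_0/|Y_0|)$. Since $|Y_1|\le\Lambda$, we also have $G(W^a)-Y:W^a\ge\eta(u)-Y:\Gamma(u)$. Hence the density of $g$ satisfies $g^a\ge\delta|Y_0|-C$. Now
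$$z(t)=\gamma\int_t^Te^{\gamma(t-s)}Y_0(s)\,ds,$$
so that $\int_\Omega(|z(t)|-C)_+\,dx\le C\gamma\int_Qg\le C/\gamma$ for every $t$. Together with $|\p_xz|\le\Lambda\gamma$, this gives $\|z\|_\infty\le C$.

\emph{Step 2. Every entropy production is bounded.} The map $z\mapsto\zb$ is a diffeomorphism of $\{h>0\}$ onto $\{\rho>0\}$. Let $\chi\in C_c^\infty(\{h>0\})$ be equal to $1$ on an open neighborhood $\mathcal N$ of $\nabla\eta(K_0)$. For an entropy pair $(\tilde\eta,\tilde q)$ that is smooth on $\{\rho>0\}$, define
$$\Xi(z):=\chi(z)\nabla\tilde\eta(\zb),\qquad X:=\Xi(z)\cdot\big(W-\Gamma(\zb)\big)+\chi(z)\,(\tilde\eta,\tilde q)(\zb).$$
We claim that, in $(0,T)\times\Omega$,
\begin{equation}\label{prod}
|\Div X|\le C\gamma\,(\dd+S),\qquad|X-(\tilde\eta,\tilde q)(u)|\le C\dd.
\end{equation}
Where $z\in\mathcal N$ we have $\eta(u|z)\ge c|u-\zb|^2$, and elsewhere $\eta(u|z)\ge c$. The second bound therefore follows from Taylor's formula and $\tilde q'=\tilde\eta'f'$.

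For the first bound, let $z\in\supp\chi$, and put $J:=f'(\zb)$ and $r:=\gamma^{-1}(\p_tz+J^\top\p_xz)$. For $V$ within a fixed small distance of $\zb$, testing $G^*(Y)$ with $\Gamma(V)$ gives
$$S\ge-\eta(V|z)-\gamma^{-1}\D z:\big(\Gamma(V)-\Gamma(\zb)\big)\ge-r\cdot(V-\zb)-C|V-\zb|^2.$$
Hence $S\ge c\min\{|r|^2,|r|\}$.

On $\mathcal N$ we have $\Xi'=\tilde\eta''(\eta'')^{-1}$. This matrix commutes with $J^\top$, because $\eta''J$ and $\tilde\eta''J$ are symmetric. Using $\Div W=0$, we find on $\{z\in\mathcal N\}$ that
$$\Div X=\D\big(\Xi(z)\big):\big(W-\Gamma(\zb)\big)=\gamma\,\Xi'r\cdot(u-\zb)+\Xi'\p_xz\cdot\big(F-f(\zb)-J(u-\zb)\big).$$
Since $u-\zb$ is bounded, the right-hand side is at most $C\gamma(\dd+S)$ in absolute value. On $\{z\in\supp\chi\setminus\mathcal N\}$ we have $|\Div X|\le C\gamma(1+|r|+|F-f(u)|)$, and the same bound follows from $\eta(u|z)\ge c$. Elsewhere $\Div X=0$. This proves \eqref{prod}.

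\emph{Step 3. Passage to the limit.} Let $Z_\gamma$ be the product of $(\tilde\eta,\tilde q)(u_\gamma)$ and a fixed cutoff function with small support, viewed as a vector field on $\R^2$. By \eqref{prod} and \eqref{bounds}, $\Div Z_\gamma=\mu_\gamma+\Div\varrho_\gamma$, where the measures $\mu_\gamma$ are bounded and $\varrho_\gamma\to0$ in total variation. The sequence $\D\Delta^{-1}\mu_\gamma$ is precompact in $L^1_{\mathrm{loc}}$. The remainder $\D\Delta^{-1}\Div\varrho_\gamma$ tends to zero in measure, by the weak type $(1,1)$ estimate for singular integrals. Their sum $\D\Delta^{-1}\Div Z_\gamma$ is bounded in $L^4$, hence precompact in $L^2_{\mathrm{loc}}$. So $\Div Z_\gamma$ is precompact in $H^{-1}_{\mathrm{loc}}$.

By the compactness theorem, a subsequence of $u_\gamma$ converges a.e. Its limit is a weak solution, because $\int_Q|F-f(u)|\le C/\gamma$. Since $z$ is bounded, the argument used for the second bound in \eqref{prod} gives $|z\cdot W-\Phi(z)-(\eta,q)(u)|\le C\dd$. The local energy inequality now follows from \eqref{local}.
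\end{proof}

\appendix

\section{Proof of Theorem \ref{t:ci}}\label{a:ci}

We use the Baire category form of convex integration, as in \cite{DS}. Oscillations are added only along segments on which $G$ is affine, so they do not increase the cost.

After subtracting a constant from $f$, we may assume that the affine hull of $H$ is a linear subspace $V\subset\R^{1+d}$. If $\dim V=1$, then $H=\Gamma(K)$ and every subsolution is a weak solution. Assume $\dim V\ge2$. The function $G$ is continuous on the relative interior $\ri H$.

Fix $\sigma>0$. Let $\mathcal X_0$ be the set of $\sigma$-minimizers that have a Borel representative with two properties: it takes values in a compact subset of $\ri H$, and it is Lipschitz in the directions of $V$, locally uniformly in $(0,T)\times\Omega$.

\emph{Step 1. The set $\mathcal X_0$ is not empty.} Let $W_*=(u_*,F_*)\in\ri H$ be a constant. For small $\beta>0$, the datum $(u_0-\beta u_*)/(1-\beta)$ takes values in $K$, so it has a subsolution $W'$. If $W_{\min}$ is a minimizer and $\lambda>0$ is small, then
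$$W:=(1-\lambda)W_{\min}+\lambda\big((1-\beta)W'+\beta W_*\big)$$
is a $\sigma$-minimizer with values in a compact convex subset of $\ri H$.

For $b\in V$ with $|b|\le1$ and small $\delta>0$, the map $\Theta_b(y):=y+\delta\,t(T-t)\,b$, $y=(t,x)$, is a diffeomorphism of $Q$ that fixes the boundary pointwise. By a change of variables,
$$W_b:=\det(\D\Theta_b)\,(\D\Theta_b)^{-1}\,W\circ\Theta_b$$
satisfies \eqref{weak}. It takes values in $V$, and $|W_b-W\circ\Theta_b|\le C\delta$. Average $W_b$ against a smooth probability density compactly supported in the unit ball of $V$. The average is an integral of $W$ over $y+V$ against a kernel that is smooth for $0<t<T$, so it is locally Lipschitz along $V$. For small $\delta$ it takes values in a fixed compact subset of $\ri H$, and it tends to $W$ in $L^1$ as $\delta\to0$. It therefore belongs to $\mathcal X_0$ for small $\delta$.

\emph{Step 2. Segments.} We claim that for each $P\in\ri H$ there is $\xi\in V$ such that
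$$|\xi|\ge\frac{\dist(P,\Gamma(K))}{2(d+2)},\qquad[P-\xi,P+\xi]\subset\ri H,\qquad G\text{ is affine on }[P-\xi,P+\xi].$$
By Carath\'eodory's theorem, there is a minimizer in \eqref{can} of the form $\nu=\sum_{i=1}^{d+3}\lambda_i\delta_{U_i}$, where $\lambda_1$ is the largest weight. Let $2\xi$ be the longest term in the sum
$$P-\Gamma(U_1)=\sum_{i\ge2}\lambda_i\big(\Gamma(U_i)-\Gamma(U_1)\big),$$
and let $i$ be its index. For $|s|\le2$, the measure $\nu+\frac s2\lambda_i(\delta_{U_i}-\delta_{U_1})$ is a probability measure. So on $[-2,2]$ the convex function $s\mapsto G(P+s\xi)$ lies below an affine function, with equality at $s=0$. It is therefore affine. Since $P\pm2\xi\in H$ and $P\in\ri H$, the claim follows.

\emph{Step 3. Perturbations.} We claim that for every $W\in\mathcal X_0$ and $\epsilon>0$ there are $W_j\in\mathcal X_0$ with $W_j\rightharpoonup W$ in $L^2$ and
\begin{equation}\label{gain}
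\liminf_{j\to\infty}\|W_j-W\|_{L^2}^2\ge c\int_Q\dist^2(W,\Gamma(K))-\epsilon,\qquad c=c(d).
\end{equation}
Fix a small $\beta>0$. Cover the range of $W$ by finitely many balls $B(P_i,r_i)\subset V$ with $r_i\le\beta$, and let $\xi_i$ be given by Step 2. We choose the radii so small that the closed $3r_i$-neighborhood of the $i$-th segment lies in $\ri H$, and $G$ differs by at most $\beta$ at any two points of this neighborhood at distance at most $3r_i$.

Cover $Q$, up to measure $\beta$, by finitely many disjoint small boxes $B'\times B''\subset V\times V^\perp$ that are compactly contained in $(0,T)\times\Omega$. We may assume that $W$ oscillates by at most $\min r_i$ on each slice $B'\times\{y''\}$. Then each $B''$ splits into Borel sets $E_i$ such that $|W-P_i|\le2r_i$ on $B'\times E_i$.

Take a unit vector $e\in V$ orthogonal to $\xi=\xi_i$, and $\chi\in C_c^\infty(B';[0,1])$ with $\int\chi^2\ge|B'|/2$. On $B'\times E_i$ we add to $W$ the field
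$$\frac1j\big(\xi\,\p_e-e\,\p_\xi\big)\big(\chi(y')\sin(j\,e\cdot y')\big)=\chi(y')\cos(j\,e\cdot y')\,\xi+O(1/j).$$
This field is $V$-valued, compactly supported and divergence free on each slice. So the resulting $W_j$ satisfies \eqref{weak} and is locally Lipschitz along $V$. For large $j$, its values on $B'\times E_i$ lie within $3r_i$ of the $i$-th segment. Since $G$ is affine on the segment,
$$\limsup_j\E(W_j)\le\E(W)+2\beta\int_Q\wei.$$
For small $\beta$ and large $j$ we thus have $W_j\in\mathcal X_0$. The lower bound on $|\xi_i|$ gives \eqref{gain}.

\emph{Step 4. Conclusion.} The weak closure $\mathcal X$ of $\mathcal X_0$ in $L^2$ is a compact metric space. Its elements are subsolutions with $\E\le\It+\sigma$. The identity map from $\mathcal X$ to $L^2$ with the norm topology is a pointwise limit of continuous maps, namely finite-rank projections. It therefore has a point of continuity $W$.

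Choose $W^k\in\mathcal X_0$ with $W^k\rightharpoonup W$. By Step 3, there are $\tilde W^k\in\mathcal X_0$ with $\tilde W^k\rightharpoonup W$ and
$$\|\tilde W^k-W^k\|_{L^2}^2\ge c\int_Q\dist^2(W^k,\Gamma(K))-\frac1k.$$
Both sequences converge strongly to $W$, so $W\in\Gamma(K)$ a.e. Thus $W=\Gamma(u)$ for a weak solution $u$, and $\mathcal I_\gamma\le\It+\sigma$. \qed

\section{Some open problems}\label{a:open}

\begin{openproblem}
Can the a priori bounds in Theorems \ref{t:euler} and \ref{t:strong} be removed? For one-dimensional systems with data of small total variation, do the minimizers converge to Glimm's solution?
\end{openproblem}

\begin{openproblem}
Is there an analogue of \eqref{local} for the quantum and Korteweg fluids of \cite{V26}? Their energies depend on the gradient of the density, so they are not covered by Setting \ref{set}.
\end{openproblem}

\begin{openproblem}
What is the optimal rate in Theorem \ref{t:kr}? The analogy with a viscosity of size $1/\gamma$ suggests $\gamma^{-1/2}$ or better.
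\end{openproblem}

\end{document}
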